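\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\frakh}{\mathfrak h}
\newcommand{\frakk}{\mathfrak k}
\newcommand{\cartan}{\mathfrak f_{3,2}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
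\DeclareMathOperator{\Ad}{Ad}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title[Precisely monotone sets in arbitrary step]{Precisely monotone sets in Carnot algebras\\ of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a Carnot group is precisely monotone when both it and its complement meet each horizontal line in a connected set. The classifications of such sets found in the literature concern groups of step at most 2. We prove a classification in arbitrary step and rank. If a Carnot algebra has neither the real nor the complex three-dimensional Heisenberg algebra as a quotient, then its measurable precisely monotone subsets are, up to boundary points, sublevel sets of h-affine polynomials. The same holds for monotone sets, up to null sets. In contrast, every free Carnot algebra of step at least 3 contains a precisely monotone set that cannot be described in this way by any continuous h-monotone function. This answers a question of Morbidelli and Rigot. We also use the exceptional group $G_2$ to deform a level set of an h-affine function, with arbitrary functions as parameters, through smooth boundaries of precisely monotone sets.
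\end{abstract}

\maketitle

\section{Introduction}

Cheeger and Kleiner \cite{CK} brought monotone sets to light by showing that their classification in the first Heisenberg group rules out biLipschitz embeddings of this group into $L^1$. The classification has since become a basic tool for quantitative questions about embeddings and rectifiability in Heisenberg groups, see \cite{CKN,NY,FOR}. In any Carnot group, monotone sets are local minimizers of the perimeter \cite{Rigot}.

We identify a Carnot group with its Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$. A horizontal line is a curve $t\mapsto x\cdot tX$ with $x\in\g$ and $X\in\g_1\setminus\{0\}$. A function is h-affine, respectively h-monotone, when it is affine, respectively monotone, along each of these curves. A set is precisely monotone when its characteristic function is h-monotone. Monotone sets are the almost everywhere version of this notion, see Definition~\ref{def:monotone}.

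Precisely monotone sets are half-spaces, up to boundary points, in Heisenberg groups \cite{CK,NY}, in groups of M\'etivier type, and in the product of the first Heisenberg group with $\R$ \cite{M}. Morbidelli and Rigot \cite{MR} proved that in step 2 and rank 3 the measurable ones are sublevel sets of h-affine functions, which need not be affine \cite{LMR}. These results rest on the fact that, in step 2, two horizontal vectors generate either an abelian or a Heisenberg subalgebra. In higher step they may generate the Engel algebra or the free step-2 rank-2 algebra's step-3 analogue, the free step-3 rank-2 algebra $\cartan$. There, sets with constant normal already form infinite dimensional families \cite{BLD1,BLD2}. Whether a classification in terms of sublevel sets of h-monotone functions survives in step 3 or higher is left open in \cite{MR}.

Our main result is a classification with no restriction on the step or the rank. Let $\frakh_\R$ and $\frakh_\C$ be the three-dimensional Heisenberg algebras over $\R$ and $\C$, both seen as real Carnot algebras. We consider the condition
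\begin{equation}\tag{H}\label{H}
\text{there is no surjective Carnot morphism from $\g$ to $\frakh_\R$ or to $\frakh_\C$.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\g$ be a Carnot algebra satisfying \eqref{H} and let $E\subset\g$ be precisely monotone and measurable. Unless $E\in\{\emptyset,\g\}$, there is a non constant h-affine polynomial $\phi:\g\to\R$ such that
\begin{equation}\label{e:main}
\Int(E)=\{\phi<0\}\qquad\text{and}\qquad\overline E=\{\phi\le0\}.
\end{equation}
Moreover, every monotone subset of $\g$ agrees up to a null set with $\{\phi<0\}$ for some h-affine polynomial $\phi$.
\end{theorem}

Condition \eqref{H} only involves the bracket $\g_1\times\g_1\to\g_2$. In rank $r$ it holds as soon as the generators satisfy $2r-3$ generic quadratic relations. It holds for the jet algebras $J^k(\R^m)$ with $m\ge2$. Every Carnot algebra is a subalgebra of one that has the same step and satisfies \eqref{H}, see Remark~\ref{rmk:examples}. So Theorem~\ref{thm:main} applies to algebras containing subalgebras in which its conclusion is false. In every step, the first derivatives of h-affine polynomials detect all directions of $\g$, see Remark~\ref{rmk:affine}.

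Algebras with no quotient $\frakh_\R$ are those called hypergenerated in \cite{LNR}, and plentiful in \cite{PSV} when the step is 2. Condition \eqref{H} is the complex form of this property, known in algebra as vanishing resonance \cite{PS}.

Free algebras do not satisfy \eqref{H}, and for them the question in \cite{MR} has a negative answer. Since the characteristic function of a precisely monotone set is h-monotone, we understand the question as being about continuous functions.

\begin{theorem}\label{thm:counterexample}
Assume that there is a surjective Carnot morphism from $\g$ to $\cartan$, as is the case when $\g$ is free of step at least 3. Then there is a polynomial $P$ on $\g$, taking both signs, such that $E=\{P>0\}$ is precisely monotone and every continuous h-monotone function that is nonpositive on $E$ is nonpositive on $\g$. In particular, no continuous h-monotone function $\phi$ satisfies \eqref{e:main}.
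\end{theorem}

Even smooth precisely monotone sets close to a sublevel set of an h-affine function are flexible in $\cartan$. The horizontal lines of $\cartan$ form a 5-dimensional manifold $\calL$.

\begin{theorem}\label{thm:flexible}
There is an h-affine polynomial on $\cartan$ whose zero set is a smooth hypersurface, foliated by the lines of a 3-dimensional submanifold $R_0\subset\calL$, with the following property. Let $K\subset R_0$ be compact. Let $j:R_0\to\calL$ be smooth, equal to the inclusion outside $K$, and sufficiently $C^1$-close to it on $K$. Then the union of the lines in $j(R_0)$ is a smooth hypersurface that contains no other horizontal line and bounds a precisely monotone set.
\end{theorem}

These sets depend on two arbitrary functions of three variables. We do not determine exactly which algebras admit the classification \eqref{e:main}. Condition \eqref{H} is not necessary for it, as \cite{CK,MR} show.

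Let us describe the proof of Theorem~\ref{thm:main}, which does not use the theorem of Cheeger and Kleiner. Near a suitable point, the boundary of a monotone set is connected by chains of horizontal lines that it contains. Polynomials restricted to the boundary therefore inherit the inequalities of Chebyshev and Markov. A dimension count then shows, with no regularity theory, that the boundary is locally algebraic. This count is in the spirit of Sadullaev's algebraicity criterion \cite{Sa} and of the work of Colding and Minicozzi \cite{CM}.

We are then left with a complex algebraic hypersurface that contains all its horizontal tangent lines. Real hypersurfaces of this kind were classified in Heisenberg groups in \cite{PV}. We attach to such a hypersurface a sequence of invariants that obstruct its being the zero set of an h-affine function. They have negative weight under dilations, and \eqref{H} prevents them from having poles, so they vanish. Finally, monotonicity turns the local description into a global one.

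Section~\ref{sect:general} contains general facts about monotone sets. The local description is obtained in Section~\ref{sect:local} and Theorem~\ref{thm:main} in Section~\ref{sect:global}. The algebraic theorem used in Section~\ref{sect:local} is proved in Section~\ref{sect:ruled}. Theorems~\ref{thm:counterexample} and~\ref{thm:flexible} are proved in Section~\ref{sect:free}.

\section{Monotone sets in Carnot algebras}\label{sect:general}

A Carnot algebra is a finite dimensional Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$ with $[\g_1,\g_j]=\g_{j+1}$, where $\g_{s+1}=\{0\}$. Carnot morphisms are morphisms of graded Lie algebras. We write $n=\dim\g$, $r=\dim\g_1$ and $\g'=[\g,\g]$. We assume $r\ge2$, the case $\g=\R$ being trivial. The Baker--Campbell--Hausdorff product is denoted by $x\cdot y$ and the dilations by $\delta_\lambda$. We fix a Euclidean norm $|\cdot|$ on $\g_1$, let $d$ be the associated Carnot--Carath\'eodory distance, and set $\|x\|=d(0,x)$ and $B_\rho=\{\|x\|\le\rho\}$.

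Elements $X\in\g_1$ act on functions by $Xf(x)=\frac{d}{dt}f(x\cdot tX)|_{t=0}$, and $d_hf(x)$ is the linear form $X\mapsto Xf(x)$ on $\g_1$. The degree of a polynomial on $\g$ is computed by giving weight $j$ to coordinates on $\g_j$. We denote by $\calP_k(\g)$ the space of polynomials of degree at most $k$. If $f\in\calP_k(\g)$ then $Xf\in\calP_{k-1}(\g)$, and $t\mapsto f(x\cdot tX)$ has degree at most $k$.

\begin{lemma}\label{lem:H}
Condition \eqref{H} holds if and only if there is no complex linear form $\xi$ on $\g_2\otimes\C$ such that the 2-form $\xi([\cdot,\cdot])$ on $\g_1\otimes\C$ has rank 2. In that case each hyperplane $D$ of $\g_1$ generates the subalgebra $D\oplus\g'$, and the same is true in $\g\otimes\C$.
\end{lemma}

\begin{proof}
A quotient $\frakh_\R$ or $\frakh_\C$ provides such a $\xi$, namely its central coordinate. Conversely, if $\xi([\cdot,\cdot])=\alpha\wedge\beta\neq0$, then $(\alpha,\beta,\xi)$ is a Carnot morphism $\g\to\frakh_\C$ with non abelian image. If it is not onto, its image has rank at most 3. Every 2-form in dimension at most 3 is decomposable, so the image maps onto $\frakh_\R$.

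A 2-form that vanishes on a hyperplane $D$ has rank at most 2. Thus \eqref{H} gives $[D,D]=\g_2$. The subalgebra $\frakk$ generated by $D$ then contains $[X,D]$ for $X\in\g_1\setminus D$, so it is preserved by $\ad X$. Hence the span of $\frakk$ and $X$ is a subalgebra containing $\g_1$, and $\frakk=D\oplus\g'$.
\end{proof}

\begin{remark}\label{rmk:examples}
Forms of rank 2 make up a projective variety of dimension $2r-4$, which a generic linear subspace of codimension $2r-3$ avoids. This is the genericity statement made in the introduction. In $J^k(\R^m)$ all nonzero forms $\xi([\cdot,\cdot])$ have rank $2m$.

Given any $\g$ of step $s$, let $A=\R[u_1,\dots,u_s]/(u_1^2,\dots,u_s^2)$, graded by degree, and let $\widehat\g=\bigoplus_j\g_j\otimes A_j$. The maps $x\in\g_j\mapsto x\otimes(u_1+\dots+u_s)^j$ embed $\g$ in the Carnot algebra $\widehat\g$, and $\widehat\g$ satisfies \eqref{H}. Indeed, suppose that $\xi([X,Y]\otimes u_iu_j)=\det(T_iX,T_jY)$ for linear maps $T_i:\g_1\to\C^2$. Taking $i=j$ gives $T_i=\ell_iv_i$ with $\ell_i:\g_1\to\C$ and $v_i\in\C^2$. Taking $X=Y$ gives $\ell_i\ell_j\det(v_i,v_j)=0$. Hence $\xi=0$.
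\end{remark}

\begin{remark}\label{rmk:affine}
The polynomial map $\Phi(x)=\frac{d}{d\lambda}(\delta_\lambda(x)\cdot x^{-1})|_{\lambda=1}$, which defines the classical affine structure of a graded group, is a diffeomorphism of $\g$. For $X\in\g_1$ it satisfies $\Phi(x\cdot tX)=\Phi(x)+t\Ad_xX$. All its components are therefore h-affine.
\end{remark}

The next lemma allows us to travel along directions that are only known approximately.

\begin{lemma}\label{lem:words}
Let $e_1,\dots,e_m\in\g_1$ generate the subalgebra $\frakk$. There are $p\in\mathbb N$, $C\ge1$ and $\varepsilon\in(0,1)$ with the following property. Given $\rho>0$ and $w\in\frakk\cap B_\rho$, there are indices $i_1,\dots,i_p$ and numbers $|t_j|\le C\rho$ such that $w=t_1e_{i_1}\cdots t_pe_{i_p}$ and
\[
d(w,\,t_1'e_1'\cdots t_p'e_p')\le\rho/10
\]
whenever $|t_j'-t_j|\le\varepsilon\rho$, $e_j'\in\g_1$ and $|e_j'-e_{i_j}|\le\varepsilon$.
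\end{lemma}

\begin{proof}
Dilate to $\rho=1$. The factorization is \cite[Lemma~1.40]{FS} in the Carnot algebra $\frakk$. The estimate follows by uniform continuity.
\end{proof}

\begin{definition}[\cite{CK,Rigot}]\label{def:monotone}
A measurable set $E\subset\g$ is monotone if, for a.e.\ $(x,X)\in\g\times\g_1$, the function $t\mapsto 1_E(x\cdot tX)$ agrees a.e.\ with a monotone function.
\end{definition}

Given a measurable set $E$, let $O_+$, respectively $O_-$, be the largest open set in which $E$, respectively $E^c$, has full measure. The closed set $\Sigma=\g\setminus(O_+\cup O_-)$ is the measure-theoretic boundary of $E$. We use the following consequence of \cite[Theorems~1.2 and~1.3]{Rigot} and of the Lebesgue density theorem.

\begin{theorem}[\cite{Rigot}]\label{thm:null}
If $E$ is a monotone subset of a Carnot algebra, then $\Sigma$ is a null set.
\end{theorem}

In particular, an open set that misses $O_-$ is contained in $O_+$. From now on and until Section~\ref{sect:global}, $E$ is a monotone set that is neither null nor conull, unless otherwise stated. Thus $\Sigma\ne\emptyset$. For $x\in\Sigma$ we set
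\begin{align*}
Z(x)&=\{X\in\g_1:\ x\cdot tX\in\Sigma\text{ for all }t\in\R\},\\
A(x)&=\{X\in\g_1:\ x\cdot tX\in O_+\text{ or }x\cdot(-tX)\in O_-\text{ for some }t>0\}.
\end{align*}
The complement of $Z(x)$ in $\g_1$ is $A(x)\cup-A(x)$. In $\Sigma\times\g_1$, the condition $X\in A(x)$ is open and the condition $X\in Z(x)$ is closed. The following lemma is a weak form, valid in every step, of \cite[Proposition~4.6]{CK} and \cite[Lemma~3.5]{M}.

\begin{lemma}\label{lem:directions}
Let $x\in\Sigma$. Then $A(x)\cap-A(x)=\emptyset$, that is,
\begin{equation}\label{e:forward}
X\in A(x),\ t>0\quad\Longrightarrow\quad x\cdot tX\notin O_-\ \text{ and }\ x\cdot(-tX)\notin O_+.
\end{equation}
Moreover, every 2-dimensional subspace of $\g_1$ meets $Z(x)\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $X\in A(x)\cap-A(x)$. Then there are $t_1,t_2\neq0$ for which the points $x\cdot t_iX$ lie outside $\Sigma$ and one of the following holds. Either $t_1t_2<0$ and the two points lie in the same set $O_\pm$, or $t_1t_2>0$ and they lie in different ones. In both cases, one of the two possible values of $1_E$ at time $0$ makes the values at times $0,t_1,t_2$ non monotone. Since $x\in\Sigma$, that value is taken on a set of positive measure in each neighborhood of $x$. So $t\mapsto1_E(x'\cdot tX')$ is not monotone on $\{0,t_1',t_2'\}$ for a set of $(x',X',t_1',t_2')$ of positive measure. By Fubini's theorem and the right invariance of the measure, this contradicts Definition~\ref{def:monotone}.

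The last claim holds because a circle centered at $0$ is not the union of two disjoint opposite open sets.
\end{proof}

We call $x\in\Sigma$ \emph{noncharacteristic} if $Z(x)$ is a hyperplane of $\g_1$.

\begin{proposition}\label{prop:nonchar}
There are noncharacteristic points in $\Sigma$.
\end{proposition}

\begin{proof}
If $Z(x)$ lies in a hyperplane, it equals that hyperplane by Lemma~\ref{lem:directions}. So assume by contradiction that $Z(x)$ spans $\g_1$ for all $x\in\Sigma$. For each closed ball $B\subset\g_1$ with rational center and radius, the set $\{x\in\Sigma: Z(x)\cap B\neq\emptyset\}$ is closed. By Baire's theorem some $x_0\in\Sigma$ lies in the relative boundary of none of these sets. Choose a basis $e_1,\dots,e_r$ in $Z(x_0)$ and let $\varepsilon$ be given by Lemma~\ref{lem:words}. For all $x\in\Sigma$ near $x_0$ and all $i$, the set $Z(x)$ contains a vector $\varepsilon$-close to $e_i$.

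Let $z\in\g$ be close to $x_0$. Apply Lemma~\ref{lem:words} to $x_0^{-1}\cdot z$, choosing each $e_j'$ in the set $Z(\cdot)$ of the point reached so far. This gives $x_1\in\Sigma$ with $d(x_1,z)\le d(x_0,z)/10$. We can iterate, since all points involved stay within a fixed multiple of $d(x_0,z)$ from $x_0$. Hence $z\in\Sigma$. So $\Sigma$ has interior points, which contradicts Theorem~\ref{thm:null}.
\end{proof}

The last lemma lets us pass from monotone to precisely monotone sets. Compare \cite[Lemma~6.4]{Rickly}.

\begin{lemma}\label{lem:pointwise}
If $E$ is any measurable precisely monotone set, then $O_+\subset E$ and $O_-\subset E^c$.
\end{lemma}

\begin{proof}
For some $p$ the polynomial map $(X_1,\dots,X_p)\mapsto X_1\cdots X_p$ from $\g_1^p$ to $\g$ is onto. It is then a submersion almost everywhere, and preimages of null sets are null. So if $x\in O_+$, we have $x\cdot X_1\cdots X_p\in E$ for a.e.\ small $(X_1,\dots,X_p)$. For a.e.\ small $(X_1,\dots,X_{p-1})$ this holds for two opposite values of $X_p$, and hence $x\cdot X_1\cdots X_{p-1}\in E$. After $p$ such steps we get $x\in E$. The same argument applies to $E^c$.
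\end{proof}

\section{Local description near noncharacteristic points}\label{sect:local}

The aim of this section is the following statement.

\begin{proposition}\label{prop:local}
Assume \eqref{H}. There are an h-affine polynomial $\phi$ and an open set $\calU$ meeting $\{\phi=0\}$ such that $d_h\phi\neq0$ on $\calU$ and $E\cap\calU$ agrees with $\{\phi<0\}\cap\calU$ up to a null set.
\end{proposition}

After a left translation, we may assume that $0$ is a noncharacteristic point of $\Sigma$. Set $D=Z(0)$. By Lemma~\ref{lem:directions}, $A(0)=\{\nu>0\}$ for a unit linear form $\nu$ on $\g_1$ with kernel $D$. We extend $\nu$ by zero on $\g'$, so that it is a group homomorphism, and let $e_0\in\g_1$ be the unit vector with $\nu(e_0)=1$. By Lemma~\ref{lem:H}, a basis $e_1,\dots,e_{r-1}$ of $D$ generates the subalgebra $W=\Ker\nu$.

For $\theta>0$ set $\calC_\theta=\{X\in\g_1\setminus\{0\}:\nu(X)\ge\theta|X|\}$. By compactness, $\calC_\theta\subset A(x)$ for all $x\in\Sigma$ close enough to $0$. Applying Lemma~\ref{lem:directions} to the plane spanned by $Y$ and $e_0$, we deduce that
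\begin{equation}\label{e:close}
\operatorname{dist}(Y,Z(x))\to0\quad\text{as }x\to0\text{ in }\Sigma,\qquad\text{for each }Y\in D.
\end{equation}

\subsection{Chains of horizontal lines in the boundary}

We start with a cone property. See \cite{M} for related statements in step 2.

\begin{lemma}\label{lem:cone}
Let $\eta>0$. If $x\in\Sigma$ and $y\in\g$ are close enough to $0$ and $\pm\nu(x^{-1}\cdot y)>\eta\,d(x,y)$, then $y\in O_\pm$.
\end{lemma}

\begin{proof}
Let $z_0=w\cdot ae_0$ with $w\in W$ and $a>0$. For large $p$ the product map $D^p\to W$ is onto, so it has a regular point. Appending further factors, and increasing $p$ accordingly, we find a regular point whose image is $w$. For $b=0$ the map
\[
(Y_1,\dots,Y_p,a')\in D^p\times(0,\infty)\longmapsto(Y_1+be_0)\cdots(Y_p+be_0)\cdot a'e_0
\]
is thus a submersion at a preimage of $z_0$. So for some small $b>0$ it sends a compact set onto a neighborhood of $z_0$. By compactness and dilation, there are $\theta,C>0$ such that every $z$ with $\nu(z)>\eta\|z\|$ is a product of vectors of $\calC_\theta$ of total length at most $C\|z\|$.

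Near $0$, a horizontal segment with direction in $\calC_\theta$ that starts outside $O_-$ cannot reach $O_-$. Indeed it would first meet $\Sigma$, and \eqref{e:forward} would fail. So the open set of points $y$ near $0$ with $\nu(x^{-1}\cdot y)>\eta\,d(x,y)$ misses $O_-$, and hence lies in $O_+$. The other sign is symmetric.
\end{proof}

In particular, for $x,y\in\Sigma$ near $0$,
\begin{equation}\label{e:flat}
x^{-1}\cdot y=w\cdot ae_0\quad\text{with }w\in W\text{ and }|a|\le d(x,y)/10.
\end{equation}
Lemma~\ref{lem:cone} also shows that $\delta_{1/\rho}\Sigma\to W$ locally in the Hausdorff sense as $\rho\to0$. Indeed all limit points lie in $W$. Conversely, for $w\in W$, $a>0$ and $\rho$ small, the segment $\delta_\rho(w\cdot[-a,a]e_0)$ joins $O_-$ to $O_+$.

\begin{lemma}\label{lem:chain}
There is $C>0$ such that, for $x,y\in\Sigma$ near $0$, there is a sequence $x=x_0,x_1,\dots$ in $\Sigma$ converging to $y$ with
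\[
x_j^{-1}\cdot x_{j+1}\in Z(x_j)\qquad\text{and}\qquad\sum_jd(x_j,x_{j+1})\le C\,d(x,y).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:words} to the element $w$ in \eqref{e:flat}, with the generators $e_1,\dots,e_{r-1}$ and $\rho=2d(x,y)$. By \eqref{e:close} we can choose each $e_j'$ in the set $Z(\cdot)$ of the point reached so far. After $p$ moves of length $O(d(x,y))$ we reach a point of $\Sigma$ at distance at most $\rho/10+|a|\le d(x,y)/2$ from $y$. Now iterate.
\end{proof}

\subsection{The boundary as the zero set of a polynomial}

For a polynomial $f$ set $M_\rho(f)=\max_{\Sigma\cap B_\rho}|f|$. It is essential that the constant in \eqref{e:doubling} below is only exponential in $k$.

\begin{lemma}\label{lem:inequalities}
There are $\rho_0>0$, $b\in\mathbb N$ and constants $C_k$ such that, for all $k\ge1$, $f\in\calP_k(\g)$ and $\rho\le\rho_0$,
\begin{gather}
M_{2\rho}(f)\le2^{bk}M_\rho(f),\label{e:doubling}\\
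|f(x)-f(y)|\le C_k\,\rho^{-1}d(x,y)\,M_\rho(f)\quad\text{for }x,y\in\Sigma\cap B_\rho.\label{e:markov}
\end{gather}
\end{lemma}

\begin{proof}
Let $x_0\in\Sigma\cap B_{2\rho}$. By \eqref{e:flat}, $x_0^{-1}=w\cdot ae_0$ with $|a|\le\rho/5$ and $w\in W\cap B_{3\rho}$. Factor $w$ as in Lemma~\ref{lem:words}, at scale $3\rho$. We define $x_1,\dots,x_p\in\Sigma$ inductively. Choose $e_j'\in Z(x_{j-1})$ with $|e_j'-e_{i_j}|\le\varepsilon$, and let $x_j$ maximize $|f|$ on the segment
\[
\{x_{j-1}\cdot te_j':\ |t-t_j|\le3\varepsilon\rho\}.
\]
By Chebyshev's inequality, a polynomial $q$ of degree at most $k$ in one variable satisfies $|q(t)|\le(2\max(1,|t|))^k\max_{[-1,1]}|q|$. Therefore $|f(x_{j-1})|\le(2C/\varepsilon)^k|f(x_j)|$. Since $\|x_p\|\le3\rho/10+|a|\le\rho$, we get $|f(x_0)|\le(2C/\varepsilon)^{pk}M_\rho(f)$. This is \eqref{e:doubling}.

Next, join $x$ to $y$ as in Lemma~\ref{lem:chain}. Each point of the resulting broken line is the midpoint of a horizontal segment of length $2\rho$, with the same direction, contained in $\Sigma\cap B_{C'\rho}$ for a fixed $C'$. By Markov's inequality, the derivative of $f$ along the broken line is at most $k^2\rho^{-1}M_{C'\rho}(f)$. Together with \eqref{e:doubling} this gives \eqref{e:markov}, after decreasing $\rho_0$.
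\end{proof}

We need the following special case of a theorem of Antonelli and Le Donne.

\begin{theorem}[\cite{ALD}]\label{thm:ALD}
A continuous function on a Carnot algebra whose restriction to each horizontal line is a polynomial of degree at most $k$ is a polynomial.
\end{theorem}

\begin{proposition}\label{prop:algebraic}
Some nonzero polynomial vanishes on a neighborhood of $0$ in $\Sigma$.
\end{proposition}

\begin{proof}
Otherwise each $M_\rho$ is a norm on $\calP_k(\g)$. Fix $k$, set $m=\dim\calP_k(\g)$, and let $\rho_i\to0$. By Auerbach's lemma there are bases $f_{i,1},\dots,f_{i,m}$ of $\calP_k(\g)$ such that
\begin{equation}\label{e:auerbach}
M_{\rho_i}(f_{i,a})=1\qquad\text{and}\qquad M_{\rho_i}\Big(\sum_ac_af_{i,a}\Big)\ge\max_a|c_a|\quad\text{for all }c\in\R^m.
\end{equation}
Consider $u_{i,a}=f_{i,a}\circ\delta_{\rho_i}$ on $\Sigma_i=\delta_{1/\rho_i}\Sigma$. Let $R\ge1$ and let $i$ be large. By Lemma~\ref{lem:inequalities}, on $\Sigma_i\cap B_R$ these functions are bounded by $(2R)^{bk}$ and are Lipschitz uniformly in $i$. Recall that $\Sigma_i\to W$. By the Arzel\`a--Ascoli theorem, along a subsequence there are continuous functions $u_a:W\to\R$ such that $u_{i,a}(x_i)\to u_a(w)$ whenever $x_i\in\Sigma_i$ and $x_i\to w$. By \eqref{e:auerbach}, the functions $u_1,\dots,u_m$ are linearly independent.

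By \eqref{e:close}, each horizontal line of the Carnot algebra $W$ is a limit of horizontal lines contained in $\Sigma_i$. So $u_a$ is a polynomial of degree at most $k$ along it. By Theorem~\ref{thm:ALD}, $u_a$ is a polynomial on $W$, and the growth bound gives $u_a\in\calP_{bk}(W)$. Hence
\[
\dim\calP_k(\g)\le\dim\calP_{bk}(W)\le(bk+1)^{n-1}.
\]
The left-hand side is at least a constant times $k^n$. This is a contradiction for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Among the nonzero real polynomials that vanish on some non empty relatively open subset $\Sigma'$ of $\Sigma$, choose $P$ of least degree. It is irreducible over $\C$. Otherwise a proper factor would vanish on a non empty open subset of $\Sigma'$, and so would its real and imaginary parts. For some $X\in\g_1$ the polynomial $XP$ is nonzero. It has smaller degree than $P$, so $XP(x)\neq0$ at some $x\in\Sigma'$.

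Choose an open neighborhood $\calU$ of $x$ on which $d_hP\neq0$, such that $\Sigma\cap\calU\subset\Sigma'$ and the two sets $\{\pm P>0\}\cap\calU$ are connected. Each of them lies in $O_+$ or in $O_-$. They do not lie in the same one, because $x\in\Sigma$. Changing the sign of $P$ if necessary, we get $O_\pm\cap\calU=\{\mp P>0\}\cap\calU$ and $\Sigma\cap\calU=\{P=0\}\cap\calU$.

For $y\in\Sigma\cap\calU$ we have $Z(y)\subset\Ker d_hP(y)$, and equality holds by Lemma~\ref{lem:directions}. Therefore
\[
P\big(y\cdot(YP(y)\,X-XP(y)\,Y)\big)=0\qquad\text{for }y\in\Sigma\cap\calU,\ X,Y\in\g_1.
\]
The smooth real hypersurface $\Sigma\cap\calU$ is Zariski dense in the irreducible complex hypersurface $\{P=0\}$. So the identity holds for all complex zeros $y$ of $P$ and all complex $X,Y$. Choosing $Y$ with $YP(y)=1$, we see that $P$ is ruled in the sense of Section~\ref{sect:ruled}. By Theorem~\ref{thm:ruled} below, $\phi=P$ is h-affine.
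\end{proof}

\section{Classification in Carnot algebras without Heisenberg quotients}\label{sect:global}

We now prove Theorem~\ref{thm:main}. Assume \eqref{H}, let $\phi$ be given by Proposition~\ref{prop:local}, and set
\[
S=\{\phi=0\},\qquad N=\{d_h\phi\neq0\}.
\]
For $X\in\g_1$ we have $\phi(x\cdot X)=\phi(x)+X\phi(x)$, and $X\phi$ is constant along the lines with direction $X$.

\begin{lemma}\label{lem:levelset}
The function $\phi$ takes both signs near each point of $S$, and $S\cap N$ is connected.
\end{lemma}

\begin{proof}
Suppose that $\phi$ does not change sign near $x\in S$. Then $\phi$ vanishes on every horizontal line through every zero close to $x$. So it vanishes near $x$, which is impossible.

Suppose that the algebraic set $\g\setminus N$ contains a piece of smooth hypersurface. Since $\g_1$ generates $\g$, at some point this piece is transverse to all $X$ in an open subset of $\g_1$. For such $X$ the polynomial $X\phi$ vanishes on an open set, hence everywhere. Then $\phi$ is constant, which is false. So $\g\setminus N$ has codimension at least 2, and $N$ is connected.

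For $z\in N$ let $X_z\in\g_1$ be the shortest vector with $X_z\phi(z)=1$. The continuous map $z\mapsto z\cdot(-\phi(z)X_z)$ sends $N$ onto $S\cap N$, which is thus connected.
\end{proof}

Let $\Omega$ be the largest open set in which $E$ agrees a.e.\ with $\{\phi<0\}$. Within $\Omega$ we have $O_\pm=\{\mp\phi>0\}$ and $\Sigma=S$.

\begin{lemma}\label{lem:propagation}
If $y\in S\cap\Omega$, $X\in\g_1$ and $z=y\cdot X\in N$, then $z\in\Omega$.
\end{lemma}

\begin{proof}
Choose $Y\in\g_1$ with $Y\phi(z)\neq0$. For $z'$ near $z$ we can solve the affine equation $\phi(z'\cdot(-X+aY))=0$, and the solution $a$ is small. So $z'=y'\cdot X'$ with $X'\in\g_1$ and $y'\in S\cap\Omega$.

If $\phi(z')<0$ then $X'\phi(y')<0$. Hence $X'\in A(y')$, and $z'\notin O_-$ by \eqref{e:forward}. Likewise $z'\notin O_+$ if $\phi(z')>0$. As $S$ and $\Sigma$ are null sets, $E$ agrees a.e.\ with $\{\phi<0\}$ near $z$.
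\end{proof}

\begin{lemma}\label{lem:all}
We have $N\subset\Omega$.
\end{lemma}

\begin{proof}
The set $S\cap N\cap\Omega$ is open in $S\cap N$, and it is non empty by Proposition~\ref{prop:local}. Let $x\in S\cap N$ lie in its closure, and take $y\in S\cap N\cap\Omega$ very close to $x$. We apply Lemma~\ref{lem:chain} to the monotone set $\{\phi<0\}$ near its noncharacteristic point $x$. We obtain a sequence $x=x_0,x_1,\dots$ in $S\cap N$, converging to $y$, with $x_j^{-1}\cdot x_{j+1}\in\g_1$. For large $j$ we have $x_j\in\Omega$. Going backwards with Lemma~\ref{lem:propagation}, we get $x\in\Omega$.

By Lemma~\ref{lem:levelset} it follows that $S\cap N\subset\Omega$. Each point of $N$ lies on a horizontal line meeting $S\cap N$, so Lemma~\ref{lem:propagation} concludes the proof.
\end{proof}

Since $N$ has full measure, $E$ agrees a.e.\ with $\{\phi<0\}$. Null and conull sets correspond to constant functions $\phi$. This proves the statement about monotone sets in Theorem~\ref{thm:main}.

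Finally, let $E\notin\{\emptyset,\g\}$ be precisely monotone and measurable. It is monotone, and it is neither null nor conull by Lemma~\ref{lem:pointwise}. The same lemma then gives $\{\phi<0\}\subset E\subset\{\phi\le0\}$, and \eqref{e:main} follows from Lemma~\ref{lem:levelset}.

\section{Ruled algebraic hypersurfaces and h-affine functions}\label{sect:ruled}

In this section $\g$ denotes the complexification of a Carnot algebra satisfying \eqref{H}. All manifolds, dimensions and functions are complex. Given an irreducible polynomial $P$ on $\g$, set $S=\{P=0\}$ and $S^\circ=\{y\in S: d_hP(y)\neq0\}$. The set $S^\circ$ is dense in $S$, because $P$ cannot divide a nonzero $XP$. We call $P$ \emph{ruled} if
\[
P(y\cdot X)=0\qquad\text{for all }y\in S^\circ\text{ and }X\in\Ker d_hP(y).
\]

\begin{theorem}\label{thm:ruled}
Every irreducible ruled polynomial on $\g$ is h-affine.
\end{theorem}

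We use the following standard facts, see \cite{GR}. The normalization of a variety is a finite map that separates local branches, and a normal variety is smooth outside codimension 2. On a normal variety, holomorphic functions extend across proper analytic subsets near which they are locally bounded, and across all analytic subsets of codimension at least 2.

\subsection{Submanifolds of small codimension}

Tangent spaces are identified with subspaces of $\g$ by left translation. The next lemma is the only place in this section where \eqref{H} is used.

\begin{lemma}\label{lem:transverse}
Let $C$ be a non empty submanifold of $\g$.
\begin{enumerate}
\item[(i)] If $C$ has codimension at most 2, then $T_cC+\g_1=\g$ for all $c$ in a dense open subset of $C$.
\item[(ii)] If $C$ has codimension at most 3, then $C\cdot\g_1$ has interior points.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\g_{\le j}=\g_1\oplus\dots\oplus\g_j$. On a dense open subset of $C$ the dimensions of the spaces $T_cC\cap\g_{\le j}$ are locally constant. Fix $c$ there. Let $\frakk_j$ be the projection of $T_cC\cap\g_{\le j}$ to $\g_j$. Then $\frakk=\bigoplus_j\frakk_j$ is the limit of $\delta_\lambda T_cC$ as $\lambda\to\infty$. It is a subalgebra. Indeed, the bracket of two vector fields on $C$ with values in $\g_{\le i}$ and $\g_{\le j}$ has values in $\g_{\le i+j}$, and its top component is the bracket in $\g$ of their top components.

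If $\g'\subset\frakk$ then $T_cC+\g_1=\g$, and both claims follow. By Lemma~\ref{lem:H}, this is the case when $\frakk_1$ has codimension at most 1 in $\g_1$. So it only remains to prove (ii) when $C$ has codimension 3, $\frakk_1$ has codimension 2 in $\g_1$, and
\[
\frakk=\frakk_1\oplus(\g'\cap\Ker\xi).
\]
Here $\xi$ is a nonzero linear form on some $\g_{j+1}$, $j\ge1$, extended by zero on the other layers. We claim that
\begin{equation}\label{e:engel}
\xi\big((\ad X)^jY\big)\neq0\qquad\text{for some }X\in\g_1,\ Y\in\frakk_1.
\end{equation}

Consider the nonzero multilinear form on $\g_1$
\[
T(X_1,\dots,X_j;Y)=\xi(\ad X_1\cdots\ad X_j\,Y).
\]
Suppose first that $j\ge2$. The subalgebra $\frakk$ contains $\g_2,\dots,\g_j$, so $\xi$ vanishes on the ideal $[\g',\g']$ and on $[\frakk_1,\g_j]$. By the first fact, $T$ is symmetric in $X_1,\dots,X_{j-1}$. By the second, it vanishes when one of these vectors lies in $\frakk_1$. The identity
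\[
[X_{j-1},[X_j,Y]]-[X_j,[X_{j-1},Y]]=-[Y,[X_{j-1},X_j]]
\]
then shows that $T(\cdot\,;Y)$ is symmetric in all its $j$ arguments when $Y\in\frakk_1$. This is trivially true for $j=1$ as well.

If \eqref{e:engel} fails, polarization gives $T(\cdot\,;Y)=0$ for all $Y\in\frakk_1$. Choose $X_1,\dots,X_{j-1}$ such that $\xi'=\xi\circ\ad X_1\cdots\ad X_{j-1}$ is nonzero on $\g_2$. The form $\xi'([\cdot,\cdot])$ has $\frakk_1$ in its kernel, so it has rank 2. This contradicts Lemma~\ref{lem:H} and proves \eqref{e:engel}.

Set $\Theta_X=\sum_{i\ge0}(\ad X)^i/(i+1)!$. For $X,Y$ as in \eqref{e:engel}, the vector $\Theta_XY-Y$ lies in $\g'\setminus\Ker\xi$. Hence $\frakk+\Theta_X\g_1=\g$. Up to translations, the differential of the product map $C\times\g_1\to\g$ at $(c,X/\lambda)$ has range $T_cC+\Theta_{X/\lambda}\g_1$. Its image under $\delta_\lambda$ is $\delta_\lambda T_cC+\Theta_X\g_1$, which equals $\g$ for large $\lambda$. So the product map is a submersion somewhere.
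\end{proof}

\subsection{A sequence of invariants}

Let $M$ be a smooth hypersurface that is noncharacteristic, in the sense that its local defining functions $\phi$ satisfy $d_h\phi\neq0$. Set $D_y=\Ker d_h\phi(y)$ for $y\in M$. We consider, locally, the $\g_1^*$-valued meromorphic functions
\[
\omega=\frac{d_h\phi}{\phi}+\alpha,\qquad\alpha\text{ holomorphic}.
\]
This class does not depend on the choice of $\phi$. To $\omega$ we associate the quadratic form in $X\in\g_1$
\begin{equation}\label{e:riccati}
\calR_\omega(X)=X(\omega(X))+\omega(X)^2=\frac{X^2\phi+2\alpha(X)X\phi}{\phi}+X(\alpha(X))+\alpha(X)^2.
\end{equation}
It vanishes if $\phi$ is h-affine and $\alpha=0$. For $k\ge0$, we say that $M$ is \emph{$k$-flat} if near each of its points there is such an $\omega$ with $\calR_\omega=\phi^kq$ and $q$ holomorphic. In that case we set
\[
F_k(y,X,Y)=q_y(X)\,(Y\phi(y))^k\qquad\text{for }y\in M,\ X\in D_y,\ Y\in\g_1.
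\]

\begin{lemma}\label{lem:invariants}
\begin{enumerate}
\item[(i)] $M$ is $0$-flat if and only if $X^2\phi(y)=0$ for all $y\in M$ and $X\in D_y$.
\item[(ii)] If $M$ is $k$-flat, then $F_k$ is independent of $\phi$ and $\omega$. It vanishes identically if and only if $M$ is $(k+1)$-flat.
\item[(iii)] If $M$ is $k$-flat and $\lambda\ne0$, then so is $\delta_\lambda M$, and its invariant at $(\delta_\lambda y,X,Y)$ is $\lambda^{-k-2}F_k(y,X,Y)$.
\item[(iv)] Let $M_\sigma=\{\phi(\sigma,\cdot)=0\}$ be a holomorphic family of smooth noncharacteristic hypersurfaces. Suppose that $M_\sigma$ is $k$-flat near $y$ for a dense set of pairs $(\sigma,y)$ with $y\in M_\sigma$. Then every $M_\sigma$ is $k$-flat, and $F_k$ is holomorphic in $(\sigma,y,X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadratic form vanishes on $D_y$ exactly when it is divisible by $d_h\phi(y)$, and the quotient depends holomorphically on the data. So (i) follows from \eqref{e:riccati}.

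For $j\ge0$ and $\mu$ holomorphic we have
\begin{equation}\label{e:variation}
\calR_{\omega+\phi^j\mu}(X)-\calR_\omega(X)=(j+2)\,\phi^{j-1}(X\phi)\,\mu(X)+O(\phi^j).
\end{equation}
Two distinct choices of $\omega$ in the definition of $k$-flatness differ locally by $\phi^j\mu$, where $\mu$ is not identically zero on $M$. By \eqref{e:variation} we have $j\ge k+1$, and the two forms $q$ agree on $D_y$. Multiplying $\phi$ by a unit does not change $F_k$ either. If $F_k=0$, we can write $q(X)=-(k+3)(X\phi)\mu(X)$ on $M$. Then $\omega+\phi^{k+1}\mu$ shows that $M$ is $(k+1)$-flat. The converse is clear, and (ii) is proved.

For (iii), use $\phi\circ\delta_{1/\lambda}$ and $\lambda^{-1}\omega\circ\delta_{1/\lambda}$. For (iv), construct $\omega$ step by step as above, with $\sigma$ as a parameter. The successive obstructions $X^2\phi|_D,F_0,\dots,F_{k-1}$ are holomorphic and vanish on a dense set, so they vanish identically.
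\end{proof}

From now on $P$ is irreducible and ruled.

\begin{lemma}\label{lem:branches}
There is an algebraic set $S_*\subset S$ of dimension at most $n-3$ such that, near each point of $S\setminus S_*$, the set $S$ is a finite union of smooth noncharacteristic hypersurfaces.
\end{lemma}

\begin{proof}
Let $\iota:\widetilde S\to S$ be the normalization. The points at which $\widetilde S$ is smooth and $\iota$ is a noncharacteristic immersion form a Zariski open set. It suffices to show that this set meets each irreducible hypersurface $\widetilde C$ of $\widetilde S$.

The rational map $y\mapsto D_{\iota(y)}$ from $\widetilde S$ to the projective space of hyperplanes in $\g_1$ is regular outside codimension 2. Choose $\tilde c\in\widetilde C$ at which this map is regular, $\widetilde S$ and $\widetilde C$ are smooth, and $\iota|_{\widetilde C}$ is an immersion. Its local image is a submanifold $C$ of codimension 2 through $c=\iota(\tilde c)$. By Lemma~\ref{lem:transverse}(i) we may also assume that $T_cC+\g_1=\g$. Then $T_cC\cap\g_1$ contains no hyperplane of $\g_1$. So near $\tilde c$ there is a holomorphic map $y\mapsto X(y)\in\g_1$ with $X(\tilde c)\notin T_cC$ and with $X(y)\in D_{\iota(y)}$ whenever $\iota(y)\in S^\circ$.

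Let $\{\beta=0\}$ be the irreducible branch of $S$ at $c$ that corresponds to $\tilde c$. If $y$ is near $\tilde c$ and $\iota(y)\in S^\circ$, this branch agrees with $S$ near $\iota(y)$. Since $P$ is ruled, $t\mapsto\beta(\iota(y)\cdot tX(y))$ then vanishes near $t=0$. By analyticity and density, $\beta(\iota(y)\cdot tX(y))=0$ for all $(y,t)$ near $(\tilde c,0)$.

The restriction of $(y,t)\mapsto\iota(y)\cdot tX(y)$ to $\widetilde C\times\C$ is an immersion at $(\tilde c,0)$. So the irreducible germ $\{\beta=0\}$ contains a smooth hypersurface germ, and therefore equals it. Hence $\iota$ is an immersion at $\tilde c$. The tangent space of the branch contains $T_cC$, so it does not contain $\g_1$.
\end{proof}

\begin{proposition}\label{prop:liouville}
The hypersurface $S^\circ$ is $k$-flat for every $k$.
\end{proposition}

\begin{proof}
It is $0$-flat because $P$ is ruled. We assume that it is $k$-flat, fix $Y\in\g_1$, and prove that $F_k(\cdot,\cdot,Y)=0$.

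Let $m$ be the degree of $P$. Then $P_\lambda=\lambda^mP\circ\delta_{1/\lambda}$ is a polynomial in $(\lambda,x)$, and $P_0\neq0$. The hypersurface
\[
\calS=\{(\lambda,x)\in\C\times\g:\ P_\lambda(x)=0\}
\]
is irreducible of dimension $n$. Set
\[
\calD^\circ=\{(\lambda,\delta_\lambda y,X):\ \lambda\neq0,\ y\in S^\circ,\ X\in D_y\}.
\]
Its closure $\calD\subset\calS\times\g_1$ is an irreducible variety of dimension $n+r-1$, in which $\calD^\circ$ is smooth and Zariski open. Since $P$ is ruled,
\begin{equation}\label{e:ruled-family}
P_\lambda(x\cdot X)=0\qquad\text{for all }(\lambda,x,X)\in\calD.
\end{equation}
Define a holomorphic function on $\calD^\circ$ by
\[
F(\lambda,\delta_\lambda y,X)=\lambda^{-k-2}F_k(y,X,Y).
\]
By Lemma~\ref{lem:invariants}(iii), it is the invariant of $\delta_\lambda S^\circ$. We show that $F$ is bounded near each point of $\calD$.

\step{Step 1: points with $\lambda\neq0$.} By Lemmas~\ref{lem:branches} and~\ref{lem:invariants}(iv), $F_k$ extends continuously to each branch of $S$ at a point outside $S_*$. So $F$ is bounded near each $(\lambda,x,X)\in\calD$ with $\lambda\neq0$ and $x\notin\delta_\lambda S_*$.

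\step{Step 2: points with $\lambda=0$.} Let $(\lambda,x):\widetilde\calS\to\calS$ be the normalization, and let $\Lambda=\{\lambda=0\}\subset\widetilde\calS$, with its reduced structure. The set $\Lambda$ has pure dimension $n-1$ and $x|_\Lambda$ is a finite map. Outside an algebraic subset $\Lambda_*\subset\Lambda$ of dimension at most $n-2$, both $\widetilde\calS$ and $\Lambda$ are smooth and $x|_\Lambda$ is an immersion. By Lemma~\ref{lem:transverse}(i) we may assume that this immersion is noncharacteristic.

Near a point of $\Lambda\setminus\Lambda_*$ there are coordinates $(u,\sigma)\in\C^{n-1}\times\C$ in which $\lambda=\sigma^e$ for some $e\ge1$. The maps $u\mapsto x(u,\sigma)$ parametrize a holomorphic family of smooth noncharacteristic hypersurfaces $M_\sigma$, with $M_\sigma\subset\delta_{\sigma^e}S$ for $\sigma\neq0$. By Lemma~\ref{lem:invariants}(iv) their invariants are locally bounded. The normalization is proper with finite fibers. So $F$ is bounded near each $(0,x,X)\in\calD$ such that $(0,x)$ is not in the image of $\Lambda_*$.

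\step{Step 3: the remaining points.} Let $\calB\subset\calS$ be the union of the image of $\Lambda_*$ and of the closure of $\{(\lambda,\delta_\lambda y):\lambda\ne0,\ y\in S_*\}$. It is algebraic of dimension at most $n-2$. We have shown that $F$ is locally bounded on $\calD\setminus(\calB\times\g_1)$.

We claim that $\calD\cap(\calB\times\g_1)$ has codimension at least 2 in $\calD$. Otherwise, counting dimensions, $\calD$ contains $\calB'\times\g_1$ for an irreducible component $\calB'$ of $\calB$ of dimension $n-2$. Some fiber $C=\{x:(\lambda,x)\in\calB'\}$ is non empty and has codimension at most 3 in $\g$. By \eqref{e:ruled-family}, the nonzero polynomial $P_\lambda$ vanishes on $C\cdot\g_1$. This contradicts Lemma~\ref{lem:transverse}(ii) and proves the claim. Hence $F$ extends holomorphically to the normalization of $\calD$, and it is bounded near each point of $\calD$.

\medskip
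To conclude, fix $y\in S^\circ$ and $X\in D_y$. As $\lambda\to0$, the point $(\lambda,\delta_\lambda y,X)$ converges to $(0,0,X)\in\calD$. So $\lambda^{-k-2}F_k(y,X,Y)$ stays bounded, and $F_k(y,X,Y)=0$. By Lemma~\ref{lem:invariants}(ii), $S^\circ$ is $(k+1)$-flat.
\end{proof}

\subsection{From flatness to h-affine functions}

Set $f(x,X)=P(x\cdot X)$ for $(x,X)\in\g\times\g_1$. This polynomial is irreducible, since $(x,X)\mapsto(x\cdot X,X)$ is a polynomial automorphism.

\begin{lemma}\label{lem:factor}
Let $y\in S^\circ$. As a polynomial in $X$, $f$ has a factor of degree one over the field of germs at $y$ of meromorphic functions of $x$.
\end{lemma}

\begin{proof}
Choose $X_0\notin D_y$. For $(x,X)$ near $(y,X_0)$, let $\tau(x,X)$ be the small solution of $P(x\cdot(-\tau X))=0$. Then $\tau(x\cdot tX,X)=\tau(x,X)+t$, so $X\tau=1$, where $X$ differentiates in the variable $x$. Thus $\tau/P$ is a holomorphic unit, and $1/\tau-XP/P=X\tau/\tau-XP/P$ is holomorphic.

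Given $k$, Proposition~\ref{prop:liouville} provides $\omega$ with $\calR_\omega=O(\tau^k)$. The function $h=\omega(X)-1/\tau$ is holomorphic, and
\[
\calR_\omega(X)=Xh+2h/\tau+h^2.
\]
If $h=\tau^jh_j$ with $h_j$ not identically zero on $\{\tau=0\}$, the right-hand side equals $(j+2)\tau^{j-1}h_j+O(\tau^j)$. Hence $h=O(\tau^{k+1})$. Since $\omega(X)$ is linear in $X$, the second derivatives of $1/\tau$ with respect to the variable $X$ are divisible by $P(x)^{k+1}$. As $k$ is arbitrary, they vanish.

The function $1/\tau$ is also homogeneous of degree one in $X$. So $1/\tau=\ell_x(X)$ for a linear form $\ell_x$ that is meromorphic in $x$. For $x\notin S$, the polynomial $f(x,\cdot)$ vanishes at the points $-X/\ell_x(X)$ with $X$ near $X_0$. These fill an open subset of the hyperplane $\{\ell_x=-1\}$. Therefore $1+\ell_x(X)$ divides $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ruled}]
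Let $\kappa\ge1$ be the degree of $f$ in $X$. We have to show that $\kappa=1$, so assume $\kappa\ge2$. By Gauss's lemma, $f$ is irreducible over the field $\C(x)$. Its irreducible factors over an algebraic closure are thus distinct and conjugate. They stay irreducible over any larger field, so they have degree one by Lemma~\ref{lem:factor}. It follows that the form
\[
\widehat f_x(t_0,X)=t_0^\kappa f(x,X/t_0)
\]
is a product of $\kappa$ pairwise non proportional linear forms for generic $x$. By continuity it is a product of linear forms, possibly zero, for every $x$.

Let $\Delta(x,X)$ be the discriminant of the binary form $(t_0,t)\mapsto\widehat f_x(t_0,tX)$. It is a nonzero polynomial. Replacing $x$ by $x\cdot aX$ translates the variable $t/t_0$, so $\Delta(x\cdot aX,X)=\Delta(x,X)$.

Let $\Gamma=\{x:\Delta(x,\cdot)\equiv0\}$. Suppose that $\Gamma$ contains a hypersurface. By Lemma~\ref{lem:transverse}(i), the pairs $(x\cdot aX,X)$ with $x\in\Gamma$ then fill a set with interior points, and $\Delta$ vanishes there. This is impossible. So $\Gamma$ has codimension at least 2, and $\g\setminus\Gamma$ is simply connected.

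Over $\g\setminus\Gamma$ the $\kappa$ linear factors of $\widehat f_x$, taken up to scalars, are distinct. They form an unramified covering, which must be trivial. The part of $\{f=0\}$ lying over $\g\setminus\Gamma$ therefore splits into $\kappa$ distinct closed analytic hypersurfaces. This is a contradiction, since a Zariski open subset of an irreducible variety is irreducible as an analytic set.
\end{proof}

\section{The free step-3 rank-2 Carnot algebra}\label{sect:free}

\subsection{A set that is not described by an h-monotone function}

We realize $\cartan$ as $\R^5$, with left-invariant horizontal vector fields
\[
X_1=\partial_1+x_2\partial_3+x_1x_2\partial_4+x_2^2\partial_5,\qquad X_2=\partial_2.
\]
The coordinates have weights $1,1,2,3,3$. Set
\[
G=\begin{pmatrix}x_1&x_1^2/2&x_3\\ x_1^2/2&x_1^3/3&x_4\\ x_3&x_4&x_5\end{pmatrix},\qquad
P=\frac{12\det G}{x_1}=x_1^3x_5-x_1^2x_3^2-3(2x_4-x_1x_3)^2.
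\]
Up to a change of coordinates, $\{P>0,\ x_1>0\}$ is the cone with constant normal found by Bellettini and Le Donne \cite{BLD2}. We consider the double cone $\{P>0\}$.

For $a\in\R$ let $\eta_a=(ax_1-x_2,-a,1)$ and $c_a=\langle G\eta_a,\eta_a\rangle$. As a function of $a$, $c_a$ is a polynomial of degree at most 2, and the coefficient of $a^2$ is $x_1^3/3$.

\begin{lemma}\label{lem:double-cone}
The function $c_a$ is constant on each line $\ell$ with direction $X_1+aX_2$. The set $\{P>0\}\cap\ell$ is a forward half-line if $c_a>0$, a backward half-line if $c_a<0$, and is empty if $c_a=0$. The set $\{P>0\}$ is precisely monotone.
\end{lemma}

\begin{proof}
Along $\ell$ the vector $\eta_a$ is constant, and the derivative of $G$ is $\zeta\otimes\zeta$ with $\zeta=(1,x_1,x_2)$. Since $\langle\zeta,\eta_a\rangle=0$, both $G\eta_a$ and $c_a$ are constant on $\ell$. Let $\alpha,\beta$ be the first two entries of $G\eta_a$. Replacing the third basis vector by $\eta_a$ does not change $\det G$. So on $\ell$
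\[
P=c_ax_1^3-\alpha^2x_1^2-3(2\beta-\alpha x_1)^2.
\]
Thus $P\le0$ where $c_ax_1\le0$, and $P/x_1^3\to c_a$ as $x_1\to\pm\infty$. A direct computation gives $X_2P=0$ and
\[
X_1\Big(\frac{P}{x_1^3}\Big)=\Big(x_2-\frac{x_3}{x_1}-\frac{3(2x_4-x_1x_3)}{x_1^2}\Big)^2.
\]
So $P/x_1^3$ is nondecreasing on each component of $\ell\cap\{x_1\neq0\}$, and the description of $\{P>0\}\cap\ell$ follows. On the remaining horizontal lines, which have direction $X_2$, $P$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Let $\pi:\g\to\cartan$ be a surjective Carnot morphism. We regard $x_i$, $P$ and $c_a$ as functions on $\g$ by composing with $\pi$. Since $\pi$ maps horizontal lines to horizontal lines or points, $E=\{P>0\}$ is precisely monotone. Let $\phi$ be continuous, h-monotone, and nonpositive on $E$. Then $\psi=\max(\phi,0)$ is continuous, h-monotone, and zero on $E$. We show that $\psi=0$.

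Let $X,Y\in\g_1$ be any lifts of $X_1,X_2$. A nonnegative monotone function that vanishes on a forward half-line is nonincreasing. So Lemma~\ref{lem:double-cone} gives, in the sense of distributions,
\begin{equation}\label{e:signs}
(X+aY)\psi\le0\ \text{ on }\{c_a>0\},\qquad(X+aY)\psi\ge0\ \text{ on }\{c_a<0\}.
\end{equation}
On a compact subset of $\{x_1>0\}$ we have $c_a>0$ whenever $|a|$ is large. Letting $a\to\pm\infty$, we get $Y\psi=0$ on $\{x_1>0\}$, and then $X\psi\le0$ there.

Let $V=\{x_1>0,\ P<0\}$ and $z\in V$. The upper left $2\times2$ block of $G(z)$ is positive definite and $\det G(z)<0$. So $\langle G(z)\eta,\eta\rangle<0$ for some $\eta=(-b,-a,1)$. Moving along $Y$ changes $x_2$ and leaves $G$ and $\psi$ unchanged. Let $z'$ be the point of $z\cdot\R Y$ where $x_2=ax_1+b$. Then $c_a(z')<0$, so \eqref{e:signs} gives $X\psi=0$ near $z'$. As the lifts $X,Y$ span $\g_1$, the function $\psi$ is constant near $z'$. Hence it is constant near $z$.

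The set $V$ is connected, being the preimage under $\pi$ of a subgraph in the variable $x_5$. Its closure meets $\overline E$. So $\psi=0$ on $V$. The automorphism $\delta_{-1}$ preserves $P$ and changes the sign of $x_1$, so $\psi=0$ on $\{x_1<0,\ P<0\}$ as well. Thus $\psi$ vanishes on a dense set.
\end{proof}

\subsection{Smooth deformations}

We recall the classical compactification of $\cartan$ as a flag manifold of the split group $G_2$, see \cite{BM,BH}. The imaginary split octonions form a space $\R^7$ with a quadratic form of signature $(3,4)$. Let $Q\subset\mathbb P(\R^7)$ be its null quadric. A \emph{special line} is the projectivization of a plane on which the octonion product vanishes. We use two facts.
\begin{enumerate}
\item[(a)] Special lines form a compact connected 5-manifold $\overline\calL$, and $\calF=\{(p,\ell)\in Q\times\overline\calL:p\in\ell\}$ is a circle bundle over both $Q$ and $\overline\calL$. The special lines through $p$ are the lines through $p$ in $\mathbb P(H_p)$, where $H_p$ is a totally isotropic 3-dimensional subspace depending smoothly on $p$.
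\item[(b)] There are a unipotent representation $\varrho$ of $\cartan$ on $\R^7$ and a null vector $v$ such that $d\varrho(X)^2v=0$ for all horizontal $X$, and $x\mapsto[\varrho(x)v]$ is a diffeomorphism onto a dense open subset of $Q$. It identifies horizontal lines with the non empty traces of special lines on this subset, and $\calL$ with an open subset of $\overline\calL$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
Choose $w\in\R^7$ such that $w^\perp$ has signature $(2,4)$, and set $S_0=Q\cap\mathbb P(w^\perp)$. By (b), $\phi(x)=\langle\varrho(x)v,w\rangle$ is a non constant h-affine polynomial with zero set $S_0\cap\cartan$.

The space $w^\perp$ contains no totally isotropic 3-dimensional subspace, so it contains no $H_p$. Hence $S_0$ is a smooth compact hypersurface, transverse to $\mathbb P(H_p)$ at each of its points $p$. Exactly one special line through $p$ lies in $S_0$, and it depends smoothly on $p$. These lines form a compact 3-dimensional submanifold $\overline R_0\subset\overline\calL$, whose preimage in $\calF$ projects diffeomorphically onto $S_0$. Set $R_0=\overline R_0\cap\calL$.

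Extend $j$ to $\overline R_0$ by the inclusion and let $R=j(\overline R_0)$. The preimage of $R$ in $\calF$ is a compact submanifold that is $C^1$-close to the preimage of $\overline R_0$. So it projects diffeomorphically onto a smooth hypersurface $S\subset Q$ that is $C^1$-close to $S_0$. This hypersurface is the union of the lines in $R$, and it is still transverse to $\mathbb P(H_p)$ at each $p\in S$. So only one special line is tangent to $S$ at $p$, and that line belongs to $R$.

Every special line outside $R$ is therefore transverse to $S$. By compactness, the number of its intersection points with $S$ is a locally constant function on $\overline\calL\setminus R$. This set is connected, because $R$ has codimension 2. A fixed special line outside $\overline R_0$ meets the hyperplane section $S_0$ once and transversally, so it meets $S$ once. Hence each special line either belongs to $R$ or crosses $S$ exactly once.

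The hypersurface $S\cap\cartan$ is smooth and closed in $\cartan\simeq\R^5$. By mod 2 intersection theory, it is the boundary of an open set $E$ that lies locally on one side of it. Each horizontal line either lies in $\partial E$, or meets $\partial E$ at most once and transversally. So $E$ is precisely monotone.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALD} G. Antonelli and E. Le Donne, \emph{Polynomial and horizontally polynomial functions on Lie groups}, Ann. Mat. Pura Appl. \textbf{201} (2022), arXiv:2011.13665.

\bibitem{BH} J. Baez and J. Huerta, \emph{$G_2$ and the rolling ball}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{BLD1} C. Bellettini and E. Le Donne, \emph{Regularity of sets with constant horizontal normal in the Engel group}, Comm. Anal. Geom. \textbf{21} (2013).

\bibitem{BLD2} C. Bellettini and E. Le Donne, \emph{Sets with constant normal in Carnot groups: properties and examples}, Comment. Math. Helv. \textbf{96} (2021).

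\bibitem{BM} G. Bor and R. Montgomery, \emph{$G_2$ and the rolling distribution}, Enseign. Math. \textbf{55} (2009).

\bibitem{CK} J. Cheeger and B. Kleiner, \emph{Metric differentiation, monotonicity and maps to $L^1$}, Invent. Math. \textbf{182} (2010).

\bibitem{CKN} J. Cheeger, B. Kleiner, and A. Naor, \emph{Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$}, Acta Math. \textbf{207} (2011).

\bibitem{CM} T. Colding and W. Minicozzi, \emph{Harmonic functions on manifolds}, Ann. of Math. \textbf{146} (1997).

\bibitem{FOR} K. F\"assler, T. Orponen, and S. Rigot, \emph{Semmes surfaces and intrinsic Lipschitz graphs in the Heisenberg group}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem{FS} G. Folland and E. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem{GR} H. Grauert and R. Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

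\bibitem{LMR} E. Le Donne, D. Morbidelli, and S. Rigot, \emph{Horizontally affine functions on step-2 Carnot algebras}, arXiv:2004.08129.

\bibitem{LNR} E. Le Donne, L. Nalon, and L. Rizzi, \emph{Hypergenerated Carnot groups}, preprint, 2025.

\bibitem{M} D. Morbidelli, \emph{On the inner cone property for convex sets in two-step Carnot groups, with applications to monotone sets}, Publ. Mat. \textbf{64} (2020), arXiv:1808.06513.

\bibitem{MR} D. Morbidelli and S. Rigot, \emph{Precisely monotone sets in step-2 rank-3 Carnot algebras}, arXiv:2106.13490.

\bibitem{NY} A. Naor and R. Young, \emph{Vertical perimeter versus horizontal perimeter}, Ann. of Math. \textbf{188} (2018).

\bibitem{PS} S. Papadima and A. Suciu, \emph{Vanishing resonance and representations of Lie algebras}, J. Reine Angew. Math. \textbf{706} (2015).

\bibitem{PSV} A. Pinamonti, G. Stefani, and S. Verzellesi, \emph{Lipschitz approximation of almost $\mathbb G$-perimeter minimizing boundaries in plentiful groups}, arXiv:2312.15473.

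\bibitem{PV} A. Pinamonti and S. Verzellesi, \emph{A characterization of horizontally totally geodesic hypersurfaces in Heisenberg groups}, J. Geom. Anal. (2025).

\bibitem{Rickly} M. Rickly, \emph{First-order regularity of convex functions on Carnot groups}, J. Geom. Anal. \textbf{16} (2006).

\bibitem{Rigot} S. Rigot, \emph{Monotone sets and local minimizers for the perimeter in Carnot groups}, arXiv:2206.03094.

\bibitem{Sa} A. Sadullaev, \emph{An estimate for polynomials on analytic sets}, Math. USSR-Izv. \textbf{20} (1983).

\end{thebibliography}

\end{document}
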